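\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{On the Alberti-Uhlmann Condition for Arbitrary Families of Qubit States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when three linearly independent qubit states can be sent by a quantum channel to three given states of any finite dimension $d$. This is possible exactly when the Alberti-Uhlmann condition holds with Hermitian $d\times d$ coefficients, and we give an equivalent explicit $2\times2$ matrix inequality. For qubit targets the criterion becomes three scalar inequalities, which also decide the conversion of pairs of qubit states by Gibbs-preserving channels at any temperature. The condition with matrix coefficients characterizes convertibility for all families of qubit states, and it fails to do so for every other pair of nontrivial dimensions.
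\end{abstract}

\section{Introduction}

Many conversion problems in quantum resource theories ask for one quantum channel, that is, one completely positive and trace-preserving (\textsc{cptp}) map, which sends each state $\rho_j$ of a given family to a prescribed state $\tau_j$. Constraints on the channel often take the same form. For instance, converting two states by a channel which preserves a Gibbs state $D$ means converting the triple $\{D,\rho_1,\rho_2\}$ into $\{D,\tau_1,\tau_2\}$.

For two pairs of qubit states, Alberti and Uhlmann \cite{AU} proved that a channel exists if and only if
\begin{equation}\label{AU}
\|\tau_1-t\tau_2\|_1\le\|\rho_1-t\rho_2\|_1\qquad\text{for all }t\ge0,
\end{equation}
where $\|\cdot\|_1$ is the trace norm. For a pair of qubit inputs and targets of any dimension there is a criterion in terms of the fidelity \cite{CJW,HJRW,HLPS}. Four linearly independent qubit inputs determine the map, so one only has to inspect its Choi matrix \cite{Choi}. This leaves the case of three inputs.

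In \cite{HLPS}, Huang et al.\ reduced the problem for qubit triples to the existence of a $2\times2$ contraction obeying several linear constraints, which they propose to search for numerically. In arbitrary dimension, convertibility is a semidefinite feasibility problem \cite{HJRW}. It is also characterized by infinite families of inequalities, for conditional min-entropies \cite{Gour} or for multivalued noncommutative convex functions \cite{KS}.

Dall'Arno et al.\ \cite{DBS} state that, for qubit inputs which are real in a common basis, inclusion of testing regions suffices for conversion into any qubit family. Example~\ref{ex:real} below shows that this statement needs a further hypothesis on the targets.

Chakraborty, Chru\'sci\'nski, Sarbicki and vom Ende \cite{CCSE} solved the problem for qubit triples with $\rho_0=\tau_0=\one/2$, that is, for unital channels. They showed that a channel exists if and only if a positive trace-preserving (\textsc{ptp}) map does, if and only if
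\begin{equation}\label{scalar}
\Big\|\sum_j x_j\tau_j\Big\|_1\le\Big\|\sum_j x_j\rho_j\Big\|_1\qquad\text{for all }x_j\in\mathbb R,
\end{equation}
and they reduced this to three inequalities. They left two problems open: an arbitrary Gibbs state in place of $\one/2$, and three arbitrary linearly independent inputs. More recently, Tao et al.\ \cite{Tao} showed that the third-order invariant $\operatorname{Im}\tr(\rho_1\rho_2\rho_3)$ matters when three qubit states with independent Bloch vectors are converted by a unital channel. In that setting the data fix the map uniquely.

In this paper we solve both problems of \cite{CCSE}, for targets of any finite dimension. The condition which replaces \eqref{scalar} is
\begin{equation}\label{matrix}
\Big\|\sum_j H_j\otimes\tau_j\Big\|_1\le\Big\|\sum_j H_j\otimes\rho_j\Big\|_1
\end{equation}
for Hermitian matrices $H_j$. Inequalities of this type occur in the theory of divisible dynamics. They are known to yield a completely positive extension which preserves the trace on the span of the inputs \cite{CRS}; the difficulty is to preserve the trace everywhere. For qubit evolutions this difficulty was avoided in \cite{CC}, by showing that three-dimensional images do not arise there.

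Let $\rho_0,\rho_1,\rho_2$ be linearly independent qubit states and let $\tau_0,\tau_1,\tau_2$ be states on $\mathbb C^d$. Write $M_d$ for the complex $d\times d$ matrices, put $\cM:=\operatorname{span}\{\rho_0,\rho_1,\rho_2\}\subset M_2$, and let $T:\cM\to M_d$ be the linear map with $T(\rho_j)=\tau_j$. The pure states in $\cM$ form a circle on the Bloch sphere. We denote them by $\rho(\theta)$, where $\theta$ is the angle along this circle, and set $\tau(\theta):=T(\rho(\theta))$. Whenever the inverses exist, define
\begin{equation}\label{W}
W_\eps:=\int_0^{2\pi}\rho(\theta)^{\mathsf T}\otimes\Big((1-\eps)\tau(\theta)+\eps\frac{\one}{d}\Big)^{-1}\frac{d\theta}{2\pi}.
\end{equation}
Our main result is the following, where $\tr_2$ is the partial trace over $\mathbb C^d$.

\begin{thm}\label{thm1}
The following are equivalent:
\begin{itemize}
\item[(i)] Some quantum channel maps $\rho_j$ to $\tau_j$ for $j=0,1,2$.
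\item[(ii)] Inequality \eqref{matrix} holds for all Hermitian $H_0,H_1,H_2\in M_d$.
\item[(iii)] One has $\tau(\theta)\ge0$ for all $\theta$, and $\tr_2(W_\eps^{-1})\ge\one$ for all $\eps\in(0,1)$.
\end{itemize}
If $\tau(\theta)>0$ for all $\theta$, they are equivalent to the single inequality $\tr_2(W_0^{-1})\ge\one$.
\end{thm}

For qubit targets no integral is needed. With $X^\#=\tr(X)\one-X$ denoting the adjugate of $X\in M_2$, define
\[
\Gamma_\rho:=\big[\tr(\rho_j^\#\rho_k)\big]_{j,k=0}^2,\qquad
B_\rho:=\big[\tr\big(\rho_0(\rho_j-\rho_0)(\rho_k-\rho_0)\big)\big]_{j,k=1}^2,
\]
and define $\Gamma_\tau,B_\tau$ in the same way. The matrix $\Gamma_\rho$ is invertible, so $\lambda\mapsto\det(\Gamma_\tau-\lambda\Gamma_\rho)$ is a real cubic. Let $\lambda_*$ be its largest real root and put $\Delta:=\Gamma_\tau-\lambda_*\Gamma_\rho$.

\begin{thm}\label{thm2}
For $d=2$ the statements of Theorem~\ref{thm1} are equivalent to each of the following:
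\begin{itemize}
\item[(iv)] There is $\lambda\in\mathbb R$ with $\Gamma_\tau\ge\lambda\Gamma_\rho$ and $B_\tau\le\lambda B_\rho$.
\item[(v)] One has
\begin{equation}\label{three}
\tr\Delta\ge0,\qquad(\tr\Delta)^2\ge\tr(\Delta^2),\qquad\det(\lambda_*B_\rho-B_\tau)\ge0.
\end{equation}
\end{itemize}
\end{thm}

The choice $\rho_0=\tau_0=D$ gives the criterion for Gibbs-preserving qubit channels. (If $D,\rho_1,\rho_2$ are linearly dependent, the targets must obey the same linear relations, and then \eqref{AU} applies.) For $D=\one/2$ one recovers the inequalities of \cite{CCSE}; see Remark~\ref{rem:unital}.

Finally, we determine the dimensions in which \eqref{matrix} decides convertibility.

\begin{thm}\label{thm3}
Let $n,d\ge2$, and consider finite families of states $\{\rho_j\}$ on $\mathbb C^n$ and $\{\tau_j\}$ on $\mathbb C^d$.
\begin{itemize}
\item[(a)] If $n=d=2$, a channel with $\rho_j\mapsto\tau_j$ exists if and only if \eqref{matrix} holds for all Hermitian $H_j\in M_2$.
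\item[(b)] If $n=2$ and $d\ge3$, the same is true with $H_j\in M_d$, unless the $\rho_j$ span a two-dimensional space and do not commute.
\item[(c)] For every input family excluded in (b), and for some input triple whenever $n\ge3$, there are targets which satisfy \eqref{matrix} for Hermitian $H_j$ of all sizes but cannot be reached by a channel.
\end{itemize}
\end{thm}

\section{Proof of the conditions for three qubit states}

Matrix units are denoted by $E_{kl}$, with indices starting at $0$. The Bloch vectors of $\rho_0,\rho_1,\rho_2$ span an affine plane. None of our conditions depends on the orthonormal basis of the input, so we take this plane orthogonal to the third axis. Then there are $p,q>0$ with $p+q=1$ such that
\[
\cM=\operatorname{span}\{\omega,E_{01},E_{10}\},\qquad\omega:=\diag(p,q),\qquad
\rho(\theta)=\omega+\sqrt{pq}\,(zE_{10}+\bar zE_{01}),
\]
where $z=e^{i\theta}$. The map $T$ preserves the trace and Hermiticity. With $C:=T(\omega)$ and $A:=\sqrt{pq}\,T(E_{10})$ we have
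\[
\tau(\theta)=C+zA+\bar zA^\dagger,\qquad\tr C=1,\qquad\tr A=0.
\]

A linear extension $\Phi:M_2\to M_d$ of $T$ is fixed by $K:=p\,\Phi(E_{00})$. Its Choi matrix $\sum_{kl}E_{kl}\otimes\Phi(E_{kl})$, multiplied on both sides by $\omega^{1/2}\otimes\one$, is
\[
J(K)=\begin{bmatrix}K&A^\dagger\\A&C-K\end{bmatrix}.
\]
By Choi's theorem \cite{Choi},
\begin{equation}\label{feasible}
\Phi\text{ is a channel}\iff J(K)\ge0\ \text{ and }\ \tr K=p.
\end{equation}

Call $T$ \emph{strictly positive} if $\tau(\theta)>0$ for all $\theta$. In this case we use the matrix Fej\'er-Riesz theorem \cite{Ros,DR}: a matrix trigonometric polynomial of degree at most $m$ which is positive definite on $|z|=1$ equals $F(z)F(z)^\dagger$ there, where $F$ is a matrix polynomial of degree at most $m$ with $\det F(z)\neq0$ for $|z|\le1$. Applying this with $m=1$ to $\tau(\theta)$ and to $\tau(-\theta)$ gives matrices $K_0,K_1>0$, and $R_0,R_1$ of spectral radius less than one, such that
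\begin{equation}\label{factor}
\tau(\theta)=(\one-zR_0)K_0(\one-\bar zR_0^\dagger)=(\one-\bar zR_1)K_1(\one-zR_1^\dagger).
\end{equation}
Comparing coefficients,
\begin{equation}\label{coeff}
A=-R_0K_0,\qquad C=K_0+R_0K_0R_0^\dagger.
\end{equation}
Exchanging the two input basis vectors exchanges $p\leftrightarrow q$, $A\leftrightarrow A^\dagger$, $K\leftrightarrow C-K$ and $(K_0,R_0)\leftrightarrow(K_1,R_1)$. We call this the mirror symmetry.

The existence of extremal solutions of $J(K)\ge0$ goes back to Ando \cite{Ando}, and their relation to spectral factorization is known from \cite{ERR}. We include the short argument in the next proof.

\begin{pro}\label{pro:ext}
A strictly positive $T$ extends to a channel if and only if
\begin{equation}\label{traces}
\tr K_0\ge p\qquad\text{and}\qquad\tr K_1\ge q.
\end{equation}
\end{pro}

\begin{proof}
By \eqref{coeff},
\[
J(K_0)=\begin{bmatrix}\one\\-R_0\end{bmatrix}K_0\begin{bmatrix}\one&-R_0^\dagger\end{bmatrix}\ge0.
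\]
If $J(K)\ge0$, then \eqref{coeff} also gives
\[
0\le Q:=\begin{bmatrix}R_0&\one\end{bmatrix}J(K)\begin{bmatrix}R_0^\dagger\\\one\end{bmatrix}=(K_0-K)-R_0(K_0-K)R_0^\dagger.
\]
Since $R_0^k\to0$, it follows that $K_0-K=\sum_{k\ge0}R_0^kQR_0^{\dagger k}\ge0$. Thus $K_0$ is the greatest element of the convex set $\{K:J(K)\ge0\}$. By the mirror symmetry, $C-K_1$ is its least element. The traces of its elements therefore fill the interval $[1-\tr K_1,\tr K_0]$, and the claim follows from \eqref{feasible}.
\end{proof}

Both $K_0$ and $K_1$ can be read off from $W_0$. The computation is the one behind the Yule-Walker equations of prediction theory.

\begin{pro}\label{pro:W}
If $T$ is strictly positive, then $W_0$ is invertible and
\begin{equation}\label{Winv}
(\omega^{1/2}\otimes\one)\,W_0^{-1}\,(\omega^{1/2}\otimes\one)=\begin{bmatrix}K_0&A^\dagger\\A&K_1\end{bmatrix}.
\end{equation}
In particular, \eqref{traces} is equivalent to $\tr_2(W_0^{-1})\ge\one$.
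\end{pro}

\begin{proof}
We have $\omega^{-1/2}\rho(\theta)^{\mathsf T}\omega^{-1/2}=\left[\begin{smallmatrix}1&z\\\bar z&1\end{smallmatrix}\right]$. By \eqref{factor}, \eqref{coeff} and the mirror symmetry,
\[
\tau(\theta)^{-1}(K_0+zA)=(\one-\bar zR_0^\dagger)^{-1},\qquad
\tau(\theta)^{-1}(K_1+\bar zA^\dagger)=(\one-zR_1^\dagger)^{-1}.
\]
Hence
\[
\left(\begin{bmatrix}1&z\\\bar z&1\end{bmatrix}\otimes\tau(\theta)^{-1}\right)\begin{bmatrix}K_0&A^\dagger\\A&K_1\end{bmatrix}
=\begin{bmatrix}(\one-\bar zR_0^\dagger)^{-1}&z(\one-zR_1^\dagger)^{-1}\\
\bar z(\one-\bar zR_0^\dagger)^{-1}&(\one-zR_1^\dagger)^{-1}\end{bmatrix}.
\]
Expanding the inverses in geometric series shows that the average of the right-hand side over $\theta$ is the identity. This proves \eqref{Winv}. As $\tr A=0$, we obtain $\tr_2(W_0^{-1})=\diag(\tr K_0/p,\ \tr K_1/q)$.
\end{proof}

The central step is that the trace norm detects $\tr K_0$ and $\tr K_1$.

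\begin{pro}\label{pro:norm}
If $T$ is strictly positive and satisfies (ii), then \eqref{traces} holds.
\end{pro}

\begin{proof}
A Hermitian matrix $Z$ with negative part $Z_-\ge0$ has $\|Z\|_1=\tr Z+2\tr Z_-$. Since $T$ preserves the trace, (ii) says that
\begin{equation}\label{neg}
\tr\big[(\mathrm{id}\otimes T)(G)\big]_-\le\tr G_-\qquad\text{for all Hermitian }G\in M_d\otimes\cM.
\end{equation}
Write $R=R_0$ and $x_k=\tr(R^kK_0R^{\dagger k})$. Then $x_k\to0$, and $x_0+x_1=1$ by \eqref{coeff}. For a block matrix $G=\sum_{kl}E_{kl}\otimes G_{kl}$ of any size with $G_{kl}\in\cM$, put
\[
\varphi(G):=\sum_{k,l}\tr\big(R^k\,T(G_{kl})\,R^{\dagger l}\big).
\]

\emph{Step 1: a test matrix.} Fix $N\ge1$ and define the Hermitian matrix
\[
G=\sum_{k=1}^NE_{kk}\otimes\omega+\sqrt{pq}\sum_{k=0}^{N-1}\big(E_{k,k+1}\otimes E_{10}+E_{k+1,k}\otimes E_{01}\big)\in M_{N+1}\otimes\cM.
\]
With $|w_k\rangle=\sqrt q\,|k\rangle|1\rangle+\sqrt p\,|k+1\rangle|0\rangle$ one has
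\begin{equation}\label{Gpos}
G+qE_{00}\otimes E_{11}=\sum_{k=0}^{N-1}|w_k\rangle\langle w_k|+qE_{NN}\otimes E_{11}\ge0.
\end{equation}
Moreover, by \eqref{coeff},
\[
\varphi(G)=\sum_{k=1}^N(x_k+x_{k+1})-2\sum_{k=0}^{N-1}x_{k+1}=x_{N+1}-x_1.
\]

\emph{Step 2: reduction to size $d$.} By the Cayley-Hamilton theorem there is a $d\times(N+1)$ matrix $c$ with $R^k=\sum_{i=0}^{d-1}c_{ik}R^i$ for $0\le k\le N$ and $c_{i0}=\delta_{i0}$. Let
\[
G':=(c\otimes\one)G(c\otimes\one)^\dagger\in M_d\otimes\cM.
\]
Then $\varphi(G')=\varphi(G)$. Since $cE_{00}c^\dagger=E_{00}$, \eqref{Gpos} gives $G'\ge-qE_{00}\otimes E_{11}$.

\emph{Step 3: rescaling.} For $t>0$ let $D_t=\diag(t,1,\dots,1)\in M_d$ and $G_t=(D_t\otimes\one)G'(D_t\otimes\one)$. Then $G_t\ge-t^2qE_{00}\otimes E_{11}$, so $\tr(G_t)_-\le t^2q$. By \eqref{neg}, the matrix $Z_t=(\mathrm{id}\otimes T)(G_t)$ satisfies $\tr(Z_t)_-\le t^2q$ as well. For the block row $V_t=[\one,\ tR,\ \dots,\ tR^{d-1}]$, with operator norm $\|V_t\|$, we obtain
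\[
t^2\varphi(G')=\tr(V_tZ_tV_t^\dagger)\ge-\|V_t\|^2\tr(Z_t)_-\ge-\|V_t\|^2t^2q.
\]
Divide by $t^2$ and let $t\to0$. Since $\|V_t\|\to1$, this yields $x_{N+1}-x_1\ge-q$. Letting $N\to\infty$ gives $x_1\le q$, that is, $\tr K_0=1-x_1\ge p$. The mirror symmetry gives $\tr K_1\ge q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $T_\eps(X):=(1-\eps)T(X)+\eps\tr(X)\one/d$. Then $T$ extends to a channel if and only if $T_\eps$ does for every $\eps\in(0,1)$. One direction follows from convexity of the set of channels and the other from its compactness. If $\tau(\theta)\ge0$ for all $\theta$, which is necessary for (i), then every $T_\eps$ is strictly positive.

Propositions~\ref{pro:ext} and \ref{pro:W}, applied to $T_\eps$, therefore give (i) $\Leftrightarrow$ (iii). Applied to $T$, they give the last sentence of the theorem.

(i) $\Rightarrow$ (ii): if $\Phi$ is a channel, then so is $\mathrm{id}\otimes\Phi$, and channels contract the trace norm.

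(ii) $\Rightarrow$ (i): taking the $H_j$ proportional to $\one$ gives $\|\tau(\theta)\|_1\le1=\tr\tau(\theta)$, so $\tau(\theta)\ge0$. Each $T_\eps$ satisfies (ii) by the triangle inequality, because $X\mapsto\tr(X)\one/d$ is a channel. By Propositions~\ref{pro:norm} and \ref{pro:ext}, each $T_\eps$ extends to a channel, and hence so does $T$.
\end{proof}

\begin{rem}
For strictly positive $T$ the proof constructs the channel. One reads off $K_0,K_1$ from \eqref{Winv} and takes for $K$ a convex combination of $K_0$ and $C-K_1$ with trace $p$.
\end{rem}

We now turn to $d=2$. Let $\cM_0$ be the space of traceless elements of $\cM$. For $X=\sum_jx_j\rho_j$ with $x\in\mathbb R^3$, and $Y=\sum_{j=1}^2y_j(\rho_j-\rho_0)\in\cM_0$ with $y\in\mathbb C^2$, we have
\begin{equation}\label{forms}
\begin{aligned}
x^{\mathsf T}\Gamma_\rho x&=2\det X,&\qquad x^{\mathsf T}\Gamma_\tau x&=2\det T(X),\\
y^\dagger B_\rho y&=\tr(PY^\dagger Y),&y^\dagger B_\tau y&=\tr\big(T(P)T(Y)^\dagger T(Y)\big),
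\end{aligned}
\end{equation}
where $P$ is \emph{any} state in $\cM$. For $P=\rho_0$ this follows from the definitions. To see that $P$ is irrelevant, note that the trace of a product of three traceless $2\times2$ matrices is proportional to the determinant of their Pauli coefficients. It therefore vanishes when all three lie in $\cM_0$, or all three in $T(\cM_0)$. Also $\det(s\omega+uE_{10}+\bar uE_{01})=pqs^2-|u|^2$ is a nondegenerate form, which confirms that $\Gamma_\rho$ is invertible.

The next proposition combines the Pauli diagonal form of \cite[Prop.~1]{CCSE} with a scaling argument familiar from local filtering and operator scaling \cite{VDD,Gur}. Let $\Sigma=\operatorname{span}\{\one,\sigma_x,\sigma_y\}$.

\begin{pro}\label{pro:normal}
Let $d=2$ and let $T$ be strictly positive. There are $a,b\in[0,1]$ and invertible $L,L'\in M_2$ such that $\cM=L\Sigma L^\dagger$, the matrix $P=LL^\dagger$ is a state, and
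\[
T(LXL^\dagger)=L'S(X)L'^\dagger\quad(X\in\Sigma),\qquad S(\one)=\one,\quad S(\sigma_x)=a\sigma_x,\quad S(\sigma_y)=b\sigma_y.
\]
Moreover $\lambda_*=\det T(P)/\det P$, all roots of the cubic are real, and $\lambda_*$ is the largest $\lambda$ with $\Gamma_\tau\ge\lambda\Gamma_\rho$.
\end{pro}

\begin{proof}
On the closed disc of states in $\cM$ the function $\det T(P)$ is positive. Hence $\det T(P)/\det P$ diverges at the boundary and attains its minimum $\mu>0$ at some state $P>0$. The ratio is invariant under rescaling of $P$, so its logarithm is stationary at $P$ in every Hermitian direction of $\cM$. This gives
\[
\tr\big(T(P)^{-1}T(X)\big)=\tr(P^{-1}X)\qquad\text{for all }X\in\cM.
\]
Consequently the positive unital map
\[
X\mapsto T(P)^{-1/2}\,T(P^{1/2}XP^{1/2})\,T(P)^{-1/2},
\]
defined on $P^{-1/2}\cM P^{-1/2}$, preserves the trace. On Bloch vectors it acts as a linear contraction from a plane in $\mathbb R^3$ into $\mathbb R^3$. By the singular value decomposition it sends an orthonormal pair $u_1,u_2$ to $av_1,bv_2$, with $v_1,v_2$ orthonormal and $a,b\in[0,1]$. Both pairs extend to right-handed orthonormal frames, so they are the images of the first two coordinate vectors under the rotations induced by unitaries $U$ and $V$, respectively. Take $L=P^{1/2}U$ and $L'=T(P)^{1/2}V$.

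For $X=L(s_0\one+s_1\sigma_x+s_2\sigma_y)L^\dagger$ with real $s_i$,
\[
\det T(X)-\lambda\det X=\det P\,\big[(\mu-\lambda)s_0^2+(\lambda-\mu a^2)s_1^2+(\lambda-\mu b^2)s_2^2\big].
\]
By \eqref{forms} the roots of the cubic are $\mu$, $\mu a^2$ and $\mu b^2$. The remaining claims follow.
\end{proof}

\begin{pro}\label{pro:B}
Let $d=2$. A strictly positive $T$ extends to a channel if and only if $B_\tau\le\lambda_*B_\rho$.
\end{pro}

\begin{proof}
Use Proposition~\ref{pro:normal} and put $f=\tr(L\sigma_zL^\dagger)$ and $f'=\tr(L'\sigma_zL'^\dagger)$. Note that $\tr(L'L'^\dagger)=\tr T(P)=1$. Channel extensions of $T$ correspond to completely positive extensions $\mathbf S:M_2\to M_2$ of $S$ with
\begin{equation}\label{tp}
\tr\big(L'\,\mathbf S(\sigma_z)L'^\dagger\big)=f.
\end{equation}
We first show that such an extension exists if and only if
\begin{equation}\label{schwarz}
\tr\big(L'S(Z)^\dagger S(Z)L'^\dagger\big)\le\tr\big(LZ^\dagger ZL^\dagger\big)
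\end{equation}
for all $Z=u\sigma_x+v\sigma_y$ with $u,v\in\mathbb C$.

Necessity follows from \eqref{tp} and the Schwarz inequality $\mathbf S(Z)^\dagger\mathbf S(Z)\le\mathbf S(Z^\dagger Z)$ for unital completely positive maps \cite{Pau}. For sufficiency, note that
\[
Z^\dagger Z=(|u|^2+|v|^2)\one-2\operatorname{Im}(\bar uv)\,\sigma_z.
\]
With $s:=f-abf'$, inequality \eqref{schwarz} thus reads $2s\operatorname{Im}(\bar uv)\le(1-a^2)|u|^2+(1-b^2)|v|^2$. It holds for all $u,v$ exactly when $s^2\le(1-a^2)(1-b^2)$. Define $\mathbf S(\sigma_z):=ab\,\sigma_z+s\one$, which satisfies \eqref{tp}. Twice the Choi matrix of $\mathbf S$ is the direct sum of the two blocks
\[
\begin{bmatrix}1\pm ab+s&a\pm b\\a\pm b&1\pm ab-s\end{bmatrix}.
\]
Each has nonnegative trace and determinant $(1-a^2)(1-b^2)-s^2\ge0$. So $\mathbf S$ is completely positive.

It remains to rewrite \eqref{schwarz}. Consider the difference of the right logarithmic derivative metrics \cite{Petz},
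\[
\delta(Y):=\tr(Y^\dagger P^{-1}Y)-\tr\big(T(Y)^\dagger T(P)^{-1}T(Y)\big),\qquad Y\in\cM.
\]
Inequality \eqref{schwarz} says that $\delta\ge0$ on $L\operatorname{span}\{\sigma_x,\sigma_y\}L^\dagger$. This space and $\cM_0$ are both complements of $\mathbb CP$ in $\cM$. Since $T$ preserves the trace, $\delta(Y+cP)=\delta(Y)$ for all $c\in\mathbb C$. Hence \eqref{schwarz} is equivalent to $\delta\ge0$ on $\cM_0$.

For traceless $Y$ we have $Y^\#=-Y$. The adjugate preserves the trace and reverses products, so
\[
\tr(PY^\dagger Y)=\tr(YY^\dagger P^\#)=\det P\,\tr(Y^\dagger P^{-1}Y).
\]
The same holds for $T(P)$ and $T(Y)$. By \eqref{forms}, $\det T(P)\,\delta(Y)=y^\dagger(\lambda_*B_\rho-B_\tau)y$ on $\cM_0$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
(i) $\Rightarrow$ (v): the maps $T_\eps$ are strictly positive and extend to channels, so Propositions~\ref{pro:normal} and \ref{pro:B} apply to them. Their cubics have only real roots and the fixed leading coefficient $-\det\Gamma_\rho\neq0$. Their largest roots therefore converge to $\lambda_*$ as $\eps\to0$. In the limit $\Delta\ge0$ and $\lambda_*B_\rho-B_\tau\ge0$, which implies \eqref{three}.

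(v) $\Rightarrow$ (iv): the real symmetric matrix $\Delta$ has an eigenvalue zero. By the first two inequalities its other two eigenvalues have nonnegative sum and product, so $\Delta\ge0$. A traceless Hermitian $Y$ satisfies $Y^2=-\det(Y)\one$. Hence, for real $y$, \eqref{forms} gives
\begin{equation}\label{realpart}
y^{\mathsf T}(\lambda_*B_\rho-B_\tau)y=\det T(Y)-\lambda_*\det Y\ge0.
\end{equation}
The Hermitian $2\times2$ matrix $\lambda_*B_\rho-B_\tau$ thus has nonnegative diagonal entries and nonnegative determinant. So (iv) holds with $\lambda=\lambda_*$.

(iv) $\Rightarrow$ (i): since $B_\tau\ge0$ and $0\ne B_\rho\ge0$, we have $\lambda\ge0$. Also $\det\tau(\theta)\ge\lambda\det\rho(\theta)=0$, so every $\tau(\theta)$ is a state. If their average $C$ is pure, they all equal $C$ and a constant channel extends $T$.

Otherwise the maps $T^{(t)}(X):=tT(X)+(1-t)\tr(X)C$ are strictly positive for $0<t<1$. For Hermitian $X=s\omega+Y$ with $Y\in\cM_0$,
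\[
\det T^{(t)}(X)=\det T(s\omega+tY)\ge\lambda\det(s\omega+tY)\ge\lambda\det X.
\]
By Proposition~\ref{pro:normal}, the largest root $\lambda_*^{(t)}$ belonging to $T^{(t)}$ is at least $\lambda$. By \eqref{forms} with $P=\omega$, passing from $T$ to $T^{(t)}$ replaces $B_\tau$ by $t^2B_\tau\le\lambda B_\rho\le\lambda_*^{(t)}B_\rho$. Proposition~\ref{pro:B} shows that $T^{(t)}$ extends to a channel. Compactness gives (i) as $t\to1$.
\end{proof}

\begin{rem}\label{rem:unital}
Condition \eqref{scalar} implies $\tau(\theta)\ge0$, and hence $\Delta\ge0$ by Proposition~\ref{pro:normal} and the limit argument above. If $B_\rho$ and $B_\tau$ are real, \eqref{realpart} then gives (iv). So \eqref{scalar} is sufficient whenever $\tr(\rho_0\rho_1\rho_2)$ and $\tr(\tau_0\tau_1\tau_2)$ are both real.

This includes $\rho_0=\tau_0=\one/2$. In that case the roots of the cubic are $1$ and the squared singular values of $T$ on Bloch vectors, so $\Delta\ge0$ is equivalent to $\Gamma_\tau\ge\Gamma_\rho$. Row and column $0$ of $\Gamma_\tau-\Gamma_\rho$ vanish. Positivity of the remaining $2\times2$ block is the set of three inequalities in \cite[Thm.~2]{CCSE}.
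\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Necessity of \eqref{matrix} follows as before. For sufficiency in (a) and (b), note that \eqref{matrix} implies \eqref{scalar}, so $\rho_j\mapsto\tau_j$ defines a linear map $T$ on the span of the inputs. We distinguish the dimensions of this span.

In dimension one a constant channel works, and dimension three is Theorem~\ref{thm1}. In dimension four, apply \eqref{neg} to $\sum_{k,l=0}^1E_{kl}\otimes E_{kl}\ge0$ to see that the Choi matrix of $T$ is positive. In dimension two with $d=2$, use the theorem of Alberti and Uhlmann. In dimension two with commuting inputs, the span consists of the diagonal matrices in some basis. Then $T(E_{00})$ and $T(E_{11})$ are states by \eqref{scalar}, and one measures in this basis and prepares them.

A family excluded in (b) consists of mixtures of two distinct non-orthogonal pure states and has the same span as they do. Part (c) therefore follows from Examples~\ref{ex:pair} and \ref{ex:trine} below, whose arguments are unchanged when the states are embedded in larger spaces.
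\end{proof}

\section{Examples}

The first two examples show that scalar coefficients do not suffice beyond the unital case. The last two prove Theorem~\ref{thm3}(c).

\begin{ex}\label{ex:gibbs}
Let $\rho_0=\tau_0=D=\diag(p,q)$ be a Gibbs state, let $a,b\in[-1,1]$, and put
\[
\rho_1=D+\sqrt{pq}\,\sigma_x,\quad\rho_2=D+\sqrt{pq}\,\sigma_y,\quad
\tau_1=D+a\sqrt{pq}\,\sigma_x,\quad\tau_2=D+b\sqrt{pq}\,\sigma_y.
\]
The map $\diag(a,b,1)$ on Bloch vectors is \textsc{ptp}, fixes $D$ and performs the conversion. So \eqref{scalar} always holds. The roots of the cubic are $1,a^2,b^2$, we have $\Delta\ge0$, and
\[
\lambda_*B_\rho-B_\tau=pq\begin{bmatrix}1-a^2&i(p-q)(1-ab)\\-i(p-q)(1-ab)&1-b^2\end{bmatrix}.
\]
Since $(1-a^2)(1-b^2)=(1-ab)^2-(a-b)^2$, Theorem~\ref{thm2} shows that a Gibbs-preserving channel exists if and only if
\[
|a-b|\le2\sqrt{pq}\,(1-ab).
\]
For $D=\one/2$ this is no restriction. For every other $D$ it excludes, for instance, $(a,b)=(1,0)$. Thus the equivalence of \textsc{ptp} and \textsc{cptp} convertibility found in \cite{CCSE} holds for no other Gibbs state.
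\end{ex}

\begin{ex}\label{ex:real}
Take the inputs $\one/2$, $(\one+\sigma_x)/2$, $(\one+\sigma_y)/2$, which are real in a suitable basis. Let the targets be their images under the \textsc{ptp} map which acts on Bloch vectors as
\[
(r_1,r_2,r_3)\mapsto\big(\tfrac35r_1,\tfrac35r_2,\tfrac45\big).
\]
Here $\Gamma_\tau=\frac9{25}\Gamma_\rho$, so $\lambda_*=\frac9{25}$. The matrix $\lambda_*B_\rho-B_\tau$ has zero diagonal and nonzero off-diagonal entries, so no channel exists.

This can also be checked directly from \eqref{feasible}. We have $C=\diag(\frac9{10},\frac1{10})$ and $A=\frac3{10}E_{10}$. If $J(K)\ge0$, the entries of $K\ge0$ satisfy $K_{00}(\frac1{10}-K_{11})\ge\frac9{100}$. This forces $\tr K\ge\frac9{10}$, whereas $p=\frac12$.

The testing region of a family is the set of vectors $(\tr(\rho_j\pi))_j$ with $0\le\pi\le\one$. The adjoint of a \textsc{ptp} map preserves this operator interval, so the testing region of the targets lies in that of the inputs. Hence \cite[Thm.~1]{DBS} does not hold as stated. Its proof writes a positive unital map as a convex combination of a unital completely positive map and a unital completely copositive one, but decomposability does not make the summands proportional to unital maps. By Remark~\ref{rem:unital}, the conclusion is correct when the targets are qubit states which are also real in some basis. The theorems of \cite{CCSE} are not affected.
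\end{ex}

Below, $F(X,Y)=\|X^{1/2}Y^{1/2}\|_1$ denotes the fidelity of $X,Y\ge0$. It cannot decrease under a channel, and it satisfies $2F(X,Y)=\inf_{Z>0}\,[\tr(XZ)+\tr(YZ^{-1})]$; see \cite[Sec.~3.2]{Wat}.

\begin{ex}\label{ex:pair}
Let $\rho_j=|\psi_j\rangle\langle\psi_j|$, $j=1,2$, be qubit states with $\langle\psi_1|\psi_2\rangle=c\in(0,1)$. Put $s=\sqrt{1-c^2}$ and
\[
\tau_1=\diag(s^2,0,c^2),\qquad\tau_2=\diag(0,s^2,c^2).
\]
No channel exists, because $F(\tau_1,\tau_2)=c^2<c=F(\rho_1,\rho_2)$.

To verify \eqref{matrix}, write $\psi_2=c\psi_1+s\psi_1^\perp$ and $\psi_1=c\psi_2+s\psi_2^\perp$. Use the basis $(\psi_1,\psi_1^\perp)$ for rows and $(\psi_2,\psi_2^\perp)$ for columns, which does not change the trace norm. Then $H_1\otimes\rho_1+H_2\otimes\rho_2$ becomes
\[
Z=\begin{bmatrix}cH_0&sH_1\\sH_2&0\end{bmatrix},\qquad H_0:=H_1+H_2.
\]
Choose Hermitian unitaries $U_j$ with $U_jH_j=|H_j|$. The matrix
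\[
U=\begin{bmatrix}cU_0&sU_2\\sU_1&-cU_1U_0U_2\end{bmatrix}
=\begin{bmatrix}\one&0\\0&U_1U_0\end{bmatrix}\begin{bmatrix}c\one&s\one\\s\one&-c\one\end{bmatrix}\begin{bmatrix}U_0&0\\0&U_2\end{bmatrix}
\]
is unitary. Therefore
\[
\|Z\|_1\ge\tr(UZ)=c^2\|H_0\|_1+s^2\|H_1\|_1+s^2\|H_2\|_1=\|H_1\otimes\tau_1+H_2\otimes\tau_2\|_1.
\]
\end{ex}

\begin{ex}\label{ex:trine}
Let $\psi_0,\psi_1,\psi_2\in\mathbb C^3$ be unit vectors with pairwise inner products $\frac13$, and let $\phi_0,\phi_1,\phi_2\in\mathbb C^2$ be unit vectors with pairwise inner products $-\frac12$. Let $\rho_j$ and $\tau_j$ be the corresponding pure states. A Stinespring isometry of a channel would send $\psi_j$ to $\phi_j\otimes e_j$, where the $e_j$ are unit vectors with pairwise inner products $-\frac23$ (the Gram matrix argument of \cite{CJW}). Then $\|e_0+e_1+e_2\|^2=-1$, so no channel exists.

To verify \eqref{matrix}, note that the Gram matrices $g$ of the $\psi_j$ and $g'$ of the $\phi_j$ satisfy
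\[
g\ge\tfrac23\one,\qquad g'\le\tfrac32\one,\qquad g-\one=-\tfrac23(g'-\one).
\]
Write $H_j=U_j|H_j|$ with Hermitian unitaries $U_j$ commuting with $H_j$. Put $U=\bigoplus_jU_j$, $Q=\bigoplus_j|H_j|$ and
\[
X=Q^{1/2}(g\otimes\one)Q^{1/2},\qquad Y=UXU,
\]
and define $X',Y'$ from $g'$ in the same way. The block row $V=[\,|H_j|^{1/2}\otimes\psi_j\,]_{j=0}^2$ satisfies $V^\dagger V=X$ and $VUV^\dagger=\sum_jH_j\otimes\rho_j$. Hence
\[
\Big\|\sum_jH_j\otimes\rho_j\Big\|_1=\|X^{1/2}UX^{1/2}\|_1=F(X,Y),
\]
and likewise $\|\sum_jH_j\otimes\tau_j\|_1=F(X',Y')$. The matrices $X,Y,X',Y'$ all have trace $\tr Q$, and
\[
X,Y\ge\tfrac23Q,\qquad X',Y'\le\tfrac32Q,\qquad X-Y=-\tfrac23(X'-Y').
\]

For Hermitian $\Lambda$ let $h(\Lambda)=\tr[X(\one-e^{-\Lambda})]+\tr[Y(\one-e^{\Lambda})]$, and define $h'$ from $X',Y'$. By the variational formula for the fidelity, $\sup h=2\tr Q-2F(X,Y)$, and similarly for $h'$. The matrices $e^{\mp\Lambda}-\one\pm\Lambda$ are positive and their sum is at least $\Lambda^2$. With $\Lambda'=-\frac23\Lambda$ we get
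\[
h(\Lambda)\le\tr[(X-Y)\Lambda]-\tfrac23\tr(Q\Lambda^2)=\tr[(X'-Y')\Lambda']-\tfrac32\tr(Q\Lambda'^2).
\]
On the other hand, $0\le\sqrt{\one+\Lambda'^2}-\one\le\frac12\Lambda'^2$ and $X'+Y'\le3Q$, so
\begin{align*}
h'(\operatorname{arsinh}\Lambda')&=\tr[(X'-Y')\Lambda']-\tr\big[(X'+Y')\big(\sqrt{\one+\Lambda'^2}-\one\big)\big]\\
&\ge\tr[(X'-Y')\Lambda']-\tfrac32\tr(Q\Lambda'^2).
\end{align*}
Thus $\sup h\le\sup h'$, that is, $F(X',Y')\le F(X,Y)$. This is \eqref{matrix}.
\end{ex}

\section{Conclusions \& Outlook}

We have characterized the triples of states, in any finite dimension, into which three linearly independent qubit states can be converted by a channel. Together with the known results for two and four inputs, this gives an explicit criterion for every finite family of qubit inputs. For qubit targets the test consists of one cubic equation and three inequalities, and it covers Gibbs-preserving channels at every temperature. The Alberti-Uhlmann theorem extends to all qubit families once its coefficients are allowed to be $2\times2$ matrices. If the input or the output dimension is larger, no size of coefficients is enough for all families.

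Two questions remain. The size $d$ of the coefficients in Theorem~\ref{thm1} is optimal for $d=2$ by Example~\ref{ex:gibbs}, but we do not know whether it can be lowered for $d\ge3$. It is also open which subspaces of $M_n$ with $n\ge3$ have the property that \eqref{matrix} implies the existence of a channel for all targets. Theorem~\ref{thm3} answers this for $n=2$.

\end{document}
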